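# The first eight widths of spheres and ellipsoids by finite-dimensional min-max

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Aiex's theorem on the first eight widths of the round two-sphere and of nearly round ellipsoids. It uses neither Almgren–Pitts theory nor the Allen–Cahn equation. Every sweepout is replaced by a continuous family of polygons with a fixed number of vertices, and the rest is classical Lusternik–Schnirelmann theory on a finite-dimensional space. The method also determines which five of Aiex's six candidate values are widths.

## 1. Introduction

Let
$$E=E_a=\{z\in\mathbb R^3: a_1z_1^2+a_2z_2^2+a_3z_3^2=1\},$$
and let $L_i$ be the length of the ellipse $\gamma_i=E\cap\{z_i=0\}$. If $a_1<a_2<a_3$, then $L_1<L_2<L_3$. The widths $\omega_p$ are defined in Section 2. We prove the main results of Aiex [Ai] (Theorems 5.2 and 5.6 and Corollary 5.7 of the arXiv version).

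**Theorem A.** *The unit sphere has*
$$\omega_1=\omega_2=\omega_3=2\pi,\qquad \omega_4=\dots=\omega_8=4\pi .$$
*Moreover, if $a_1<a_2<a_3$ are sufficiently close to $1$, then the following hold on $E_a$.*

1. *$\omega_i=L_i$ for $i=1,2,3$.*
2. *$\omega_4<\dots<\omega_8$ are five of the six numbers $L_i+L_j$, $i\le j$.*
3. *For some $p\le 8$, a min-max sequence for $\omega_p$ converges as varifolds to an unstable embedded closed geodesic with multiplicity two. Its index plus nullity is less than $p$.*

Aiex left open which of the six numbers is omitted. A short additional argument settles this, and as far as I know the answer is new.

**Theorem B.** *On the same ellipsoids,*
$$(\omega_4,\dots,\omega_8)=(2L_1,\ L_1+L_2,\ L_1+L_3,\ L_2+L_3,\ 2L_3).$$

### Previous proofs

Aiex's proof rests on the following results:

- the Almgren–Pitts existence and replacement theory for almost minimizing varifolds [Pi];
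- the interpolation and Lusternik–Schnirelmann arguments of Marques and Neves [MN1];
- the Allard–Almgren structure theorem [AA], and monotonicity and compactness for integral varifolds;
- White's maximum principle and his theorem on mod 2 limits of varifolds, used to exclude triple junctions;
- Morse's description of the short closed geodesics on ellipsoids [Mo].

Chodosh and Mantoulidis [CM] later showed that all widths of a closed surface are sums of lengths of closed geodesics, and that $\omega_p(S^2)=2\pi\lfloor\sqrt p\rfloor$ for all $p$. Their proof combines Almgren–Pitts theory with Allen–Cahn min-max, the integrability of the sine-Gordon equation, and a bumpy metrics theorem for nets. The further examples of multiplicity in [MSS] build on their theorem. Sun [Su] recently computed the widths of flat tori and their quotients by a direct argument, which does not cover the surfaces considered here.

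### What is new

Our proof uses none of these results. It has three steps.

- **Section 3.** We do min-max among polygons with a fixed number of vertices. Critical points are finite geodesic nets with even degrees by construction, so no regularity theory is needed and triple junctions never arise.
- **Section 4.** We show that polygons compute the true widths. The new device is to allow a family of cycles to jump inside small balls, and then to collapse those balls by maps that barely increase length.
- **Section 5.** We classify the critical polygons by two one-variable computations.

We do not reprove the results of [CM] for $p>8$.

Several ideas are borrowed. Counting critical values on an ellipsoid is Aiex's strategy, and the polynomial upper bounds come from [Gu, Ai]. Spaces of cycles made of boundedly many curves were used by Calabi and Cao [CC] and by Nabutovsky and Rotman [NR], and Section 3 is a simplified variant of their framework. Changing a cycle one ball at a time goes back to Almgren and Pitts; see also [GL]. Comparison with a set of least perimeter is used for nested sweepouts in [CL].

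Apart from the description of the cycle space recalled below, we use only textbook facts. The main ones are smooth approximation of sets of finite perimeter, the coarea and Crofton formulas, Sard's theorem, basic properties of cup products, and the min-max formula for Sturm–Liouville eigenvalues.

## 2. Definitions and upper bounds

Write $|\Omega|$ for area, $P(\Omega)$ for perimeter and $\mathbf M$ for mass. Let $\mathcal Z$ be the space of mod 2 one-cycles of finite mass in $E$, with the flat topology.

Each cycle is $\partial\Omega$ for exactly two sets of finite perimeter, up to null sets. These two *fillings* are complementary, and $\mathbf M(\partial\Omega)=P(\Omega)$. The topology of $\mathcal Z$ is given by the metric
$$d(\partial\Omega,\partial\Omega')=\min\{|\Omega\triangle\Omega'|,\ |E|-|\Omega\triangle\Omega'|\}.$$
The map $\Omega\mapsto\partial\Omega$ is a double cover. Its class $\lambda$ is the generator of $H^1(\mathcal Z;\mathbb Z_2)$; see [Al] and [MN2, §5].

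A *$p$-sweepout* is a continuous map $\Phi:X\to\mathcal Z$ from a finite complex such that $\Phi^*\lambda^p\ne0$. Simplicial and cubical complexes give the same notion. As usual, we also require *no concentration of mass*: the mass of $\Phi(x)$ in balls of radius $r$ tends to $0$ uniformly as $r\to0$. The *$p$-width* is
$$\omega_p=\inf_\Phi\ \sup_{x\in X}\mathbf M(\Phi(x)),$$
where $\Phi$ ranges over all $p$-sweepouts. In particular $\omega_0=0$.

For continuous maps $\Phi,\Phi':X\to\mathcal Z$,
$$d(\Phi(x),\Phi'(x))<|E|/2\ \text{ for all }x\quad\Longrightarrow\quad\Phi^*\lambda=\Phi'^*\lambda. \tag{1}$$
Indeed, matching each filling of $\Phi(x)$ with the nearer filling of $\Phi'(x)$ identifies the two double covers of $X$.

The polynomials of degree at most $k$, restricted to $S^2$, form a space of dimension $4$ for $k=1$ and $9$ for $k=2$. The map $f\mapsto\{f>0\}$ is $L^1$-continuous on the unit sphere of this space and sends antipodal points to complementary sets. So $[f]\mapsto\partial\{f>0\}$ pulls $\lambda$ back to the generator on $\mathbb{RP}^3$ or $\mathbb{RP}^8$.

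Almost every great circle meets $\{f=0\}$ at most $2k$ times. By Crofton's formula, $\{f=0\}$ has length at most $2\pi k$, and length at most $2\pi k\sin r$ in a small ball of radius $r$. Hence $\omega_3(S^2)\le2\pi$ and $\omega_8(S^2)\le4\pi$.

The diagonal linear map $E_a\to E_b$ has bi-Lipschitz constant tending to $1$ as $b\to a$. Thus $\omega_p(E_a)$ is continuous in $a$, and
$$\omega_3(E)\le2\pi+o(1),\qquad\omega_8(E)\le4\pi+o(1). \tag{2}$$
Throughout, $o(1)$ denotes a quantity that tends to $0$ as $a\to(1,1,1)$, uniformly in all other data.

## 3. Min-max for polygons

Fix an integer $K\ge3$ such that $5\pi/\sqrt K$ is less than the injectivity radius of $E$. A *strand* is a tuple $e=(z_0,\dots,z_K)\in E^{K+1}$, and its *endpoints* are $z_0$ and $z_K$. Put
$$\ell(e)=\Big(K\sum_{j=1}^K\operatorname{dist}(z_{j-1},z_j)^2\Big)^{1/2}.$$
On $\{\ell<5\pi\}$ the function $\ell^2$ is smooth, and consecutive points are joined by unique shortest geodesics. The resulting broken geodesic has length at most $\ell(e)$, with equality when the points are equally spaced.

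A *polygon* is a tuple $y=(e_1,\dots,e_N)$ of strands such that

- every point of $E$ occurs an even number of times among the $2N$ endpoints, and
- $F(y):=\sum_i\ell(e_i)<5\pi$.

Constant strands are allowed. Let $Y_N\subset E^{N(K+1)}$ be the space of polygons. The parity condition is closed, so $\{F\le c\}$ is compact for every $c<5\pi$.

The mod 2 sum of the broken geodesics of $y$ is a cycle $T(y)$ with $\mathbf M(T(y))\le F(y)$. Its mass in a ball of radius $r$ is at most $2NKr$. The map $T:Y_N\to\mathcal Z$ is continuous, because a short geodesic depends continuously on its endpoints in the flat norm. We also write $\lambda$ for $T^*\lambda$.

A *$p$-family* is a continuous map $f:X\to Y_N$ from a finite complex with $f^*\lambda^p\neq0$. Set
$$c_p=c_p(N)=\inf_f\ \max_X F\circ f,$$
where $f$ ranges over all $p$-families and $\inf\emptyset=\infty$. Since $T\circ f$ is a $p$-sweepout, $c_p(N)\ge\omega_p$. Adding constant strands shows that $c_p(N)$ is nonincreasing in $N$.

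Call a smooth vector field $V$ on $E^{K+1}$ *admissible* if

- it is tangent to the diagonal $\Delta$ of constant strands, and
- its first and last components are $\xi(z_0)$ and $\xi(z_K)$ for a single vector field $\xi$ on $E$.

Admissible fields form a vector space. Applying the flow of $V$ to all strands of a polygon preserves parity, since all endpoints move by the flow of $\xi$.

The flow preserves $\Delta$, so $V(\ell^2)$, like $\ell^2$, vanishes to second order on $\Delta$. Since $\ell$ is comparable to the distance from $\Delta$, we get $V\ell=V(\ell^2)/2\ell=O(\ell)$. Thus $V\ell$ extends continuously by zero to $\Delta$. The derivative of $F$ along the flow,
$$VF(y)=\sum_iV\ell(e_i),$$
is therefore continuous on $Y_N$. Call $y$ *critical* if $VF(y)=0$ for every admissible $V$.

**Lemma 1.** *In a critical polygon, every nonconstant strand is a geodesic with equally spaced points. At each point of $E$, the outgoing unit tangents of the ends of these geodesics are even in number and sum to zero.*

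*Proof.* Let $e$ be a nonconstant strand of the polygon. Take $V$ supported near $e$, away from $\Delta$ and from the strands different from $e$, and moving only one interior point $z_j$. Criticality gives
$$\exp_{z_j}^{-1}z_{j-1}+\exp_{z_j}^{-1}z_{j+1}=0,$$
which is the first claim.

It follows that the gradient of $\ell$ with respect to an endpoint is minus the outgoing unit tangent. Taking $V=(\xi,\dots,\xi)$ with $\xi$ arbitrary shows that these tangents sum to zero at each point. Their number is even because discarding constant strands preserves parity. ∎

**Lemma 2.** *Suppose $c=c_p<5\pi$. Let $W\subset Y_N$ be an open set containing all critical polygons with $F=c$.*

*(a) For some $\eta>0$, every $p$-family with $\max F\le c+\eta$ meets $W$. In particular $W\neq\emptyset$, so $c$ is a critical value.*

*(b) If $\lambda^k=0$ on $W$ for some $k\geq1$, then $c_{p+k}>c_p$.*

*Proof.* The compact set $\{F=c\}\setminus W$ contains no critical polygon. So there are finitely many admissible fields $V_i$ such that the functions $V_iF$ have no common zero on it.

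Given $y$, form the admissible field $-\sum_iV_iF(y)\,V_i$, whose coefficients are constants. Let $\Psi_t(y)$ be the image of $y$ under its time-$t$ flow. Fix $c'\in(c,5\pi)$. For small $t$, this defines a continuous homotopy $\Psi_t:\{F\le c'\}\to Y_N$. The derivative
$$\partial_tF(\Psi_ty)=-\sum_iV_iF(y)\,V_iF(\Psi_ty)$$
is continuous in $(t,y)$. It is negative when $t=0$, $F(y)=c$ and $y\notin W$. By compactness there is $\theta>0$ such that it is negative when $0\le t\le\theta$, $|F(y)-c|\le\theta$ and $y\notin W$.

Fix $t\in(0,\theta]$ so small that $\Psi_t$ changes $F$ by less than $\theta$. Then $F\circ\Psi_t<c$ on $\{F\le c\}\setminus W$. By compactness, the same holds on $\{F\le c+\eta\}\setminus W$ for some $\eta\in(0,c'-c)$.

Now let $f:X\to\{F\le c+\eta\}$ be continuous. After subdivision, $X$ is a union of two subcomplexes $X_1,X_2$ with $f(X_1)\subset W$ and $F\circ\Psi_t\circ f<c$ on $X_2$. Since $f$ is homotopic to $\Psi_t\circ f$, the definition of $c_p$ gives $f^*\lambda^p=0$ on $X_2$.

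If $f$ is a $p$-family, then $X_2\ne X$, which proves (a). In case (b) we have $f^*\lambda^k=0$ on $X_1$. Hence the cup product $f^*\lambda^{p+k}$ vanishes on $X_1\cup X_2=X$, and so $c_{p+k}\ge c+\eta$. ∎

## 4. Polygons compute the widths

**Proposition 3.** *If $\omega_p<5\pi$, then $c_p(N)\to\omega_p$ as $N\to\infty$.*

*Proof.* Let $\Phi:X\to\mathcal Z$ be a $p$-sweepout with $\sup\mathbf M(\Phi)<L<5\pi$, and let $m=\dim X$. It suffices to construct, for every small $\rho>0$, a $p$-family in some $Y_N$ with $F\le L+C\rho$. Here $C$ denotes constants depending only on $E$ and $m$.

Let $\tilde X\to X$ be the double cover whose points are the points of $X$ together with a filling of their cycle. Write $\Omega(x)$ for the filling at $x\in\tilde X$. We make all choices below once for each pair of simplices exchanged by the deck involution. The two simplices get the same balls and complementary sets $\Omega_v$ and $R_\sigma$.

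Choose a continuous path $q:[0,\infty)\to E$ and an integer $n$ such that the geodesic balls of radius $\rho$ about $q(1),\dots,q(n)$ cover $E$.

**Step 1: a finite graph.** Triangulate $X$ finely and lift the triangulation to $\tilde X$. For each vertex $v$, approximate $\Omega(v)$ by a smooth domain $\Omega_v$ with $P(\Omega_v)<L$. We may assume that the boundaries belonging to different vertices of $X$ are transverse, and that
$$|\Omega_v\triangle\Omega(x)|\le\frac{\rho^2}{(m+1)n}$$
whenever $v$ and $x$ lie in a common simplex.

For a simplex $\sigma$, let $I_\sigma$ be the intersection and $J_\sigma$ the union of the sets $\Omega_v$ over its vertices. Then
$$|J_\sigma\setminus I_\sigma|\le\rho^2/n,\qquad |R\triangle\Omega(x)|\le\rho^2/n\quad\text{if }x\in\sigma\text{ and }I_\sigma\subset R\subset J_\sigma. \tag{3}$$

For each $\sigma$ and $1\le k\le n$, choose a ball $B_{\sigma,k}$ about $q(k)$, with radius in $(\rho,2\rho)$, whose boundary meets $J_\sigma\setminus I_\sigma$ in length at most $\rho/n$. By (3) and the coarea formula, a set of radii of positive measure has this property. By Sard's theorem we can also make each circle transverse to all curves chosen before it. Put
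$$U_{\sigma,k}=B_{\sigma,1}\cup\dots\cup B_{\sigma,k},$$
with $U_{\sigma,0}=\emptyset$ and $U_{\sigma,k}=E$ for $k\ge n$.

The circles and the curves $\partial\Omega_v$ form a finite graph $G$. Subdivide it so that its edges are arcs of length at most $\rho$. A *face* is a component of $E\setminus G$, and a *region* is a union of faces. We ignore null sets in inclusions between regions.

Let $R_\sigma$ have least perimeter among the finitely many regions between $I_\sigma$ and $J_\sigma$. Then $P(R_\sigma)<L$. We claim that for every region $R$ between $I_\sigma$ and $J_\sigma$, and every $U=U_{\sigma,k}$,
$$R'=(R\setminus U)\cup(R_\sigma\cap U)\quad\text{satisfies}\quad P(R')\le P(R)+2\rho. \tag{4}$$

To see this, let $R''=(R_\sigma\setminus U)\cup(R\cap U)$. An edge not on $\partial U$ contributes equally to $P(R')+P(R'')$ and to $P(R)+P(R_\sigma)$. An edge on $\partial U$ lies on no $\partial\Omega_v$, so it can contribute only if it lies in $J_\sigma\setminus I_\sigma$. Such edges have total length at most $\rho$. Hence
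$$P(R')+P(R'')\le P(R)+P(R_\sigma)+2\rho.$$
Minimality gives $P(R'')\ge P(R_\sigma)$, and (4) follows.

**Step 2: a family that jumps only in small balls.** Using the barycentric subdivision, write $x\in\tilde X$ as $\sum_{j=0}^m t_jb_{\sigma_j}$. Here $b_{\sigma_j}$ is the barycenter of a $j$-simplex $\sigma_j$, these simplices are nested, and terms with $t_j=0$ are omitted. Each $t_j$ is a continuous function of $x$, and $\sigma_j$ is locally constant where $t_j>0$. Put $s_j=(m+1)n\,t_j$. At every point, at least one $s_j$ is at least $n$.

Define a region $R_x$ as follows. Start with the empty set. For $j=0,1,\dots,m$ in turn, replace the part of the current region inside $U_{\sigma_j,\lfloor s_j\rfloor}$ by the corresponding part of $R_{\sigma_j}$. Nothing happens at a step with $s_j<1$.

After a step with $s_j\ge n$, the current region is $R_{\sigma_j}$. The estimate (4) applies at each later step, because $I_\sigma$ shrinks and $J_\sigma$ grows as $\sigma$ grows. Together with (3), this gives
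$$P(R_x)\le L+2m\rho,\qquad|R_x\triangle\Omega(x)|\le\rho^2. \tag{5}$$
The deck involution replaces $R_x$ by its complement.

The construction changes only when some $s_j$ passes an integer $k\in\{1,\dots,n\}$, and then only inside $B_{\sigma_j,k}$. Consequently:

$(*)$ For each $x$ and each edge $\alpha$ of $G$, either the truth of "$\alpha\subset\partial R_{x'}$" is constant for $x'$ near $x$, or $\alpha$ lies in the closed ball of radius $2\rho$ about one of the points $q(s_j(x))$.

**Step 3: collapsing the jumps.** For $w\in\mathbb R^3$ and $r>0$, let $\psi_{w,r}:\mathbb R^3\to\mathbb R^3$ move each point a distance $r$ straight towards $w$, stopping if it reaches $w$. This map is $1$-Lipschitz and sends the closed ball of radius $r$ about $w$ to $w$. Let $\Pi$ be the nearest-point projection onto $E$, put $r_j=2^{j+1}\rho$, and define
$$\phi_x=\Pi\circ\psi_{q(s_m),r_m}\circ\dots\circ\psi_{q(s_0),r_0}:E\to E.$$

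For small $\rho$, this map is well defined and depends continuously on $x$. It moves points by at most $C\rho$ and multiplies lengths by at most $1+C\rho$.

Moreover, $\phi_x$ is constant on the closed ball of radius $2\rho$ about each $q(s_j)$. Indeed, the factors applied before $\psi_{q(s_j),r_j}$ move points by at most $r_0+\dots+r_{j-1}=r_j-2\rho$, so that factor collapses the image of the ball.

Let $N$ be the number of edges of $G$, and parametrize each edge $\alpha$ on $[0,1]$ with constant speed. Define
$$e_\alpha(x)=\begin{cases}\big(\phi_x(\alpha(i/K))\big)_{i=0}^K&\text{if }\alpha\subset\partial R_x,\\[2pt] \text{the constant strand at }\phi_x(\alpha(0))&\text{otherwise.}\end{cases}$$
Both formulas are continuous in $x$. By $(*)$, they agree at every $x$ where the choice between them is not locally constant. Thus $e_\alpha$ is continuous.

The tuple $f(x)=(e_\alpha(x))_\alpha$ satisfies the parity condition, because every vertex of $G$ has even degree in $\partial R_x$. Also,
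$$F(f(x))\le(1+C\rho)P(R_x)\le L+C\rho.$$
Both $\partial R_x$ and $\phi_x$ are invariant under the deck involution. So, for small $\rho$, $f$ descends to a continuous map $X\to Y_N$.

Finally, move each edge $\alpha\subset\partial R_x$ to the broken geodesic of $e_\alpha(x)$ along shortest geodesics. This homotopy has area at most $C\rho\operatorname{length}(\alpha)$, and the tracks of the endpoints cancel mod 2. Hence $d(T(f(x)),\partial R_x)\le C\rho$. By (5) and (1), $f^*\lambda=\Phi^*\lambda$ for small $\rho$. So $f$ is a $p$-family. ∎

## 5. Critical polygons on nearly round ellipsoids

In this section $a$ is sufficiently close to $(1,1,1)$, independently of $N$, and the $a_i$ need not be distinct. Let $A=\operatorname{diag}(a_1,a_2,a_3)$. The acceleration of a unit-speed geodesic $z(s)$ is parallel to the normal $Az$. Differentiating $\langle Az,z'\rangle=0$ gives
$$z''=-\nu Az,\qquad\nu=\frac{\langle Az',z'\rangle}{|Az|^2}=1+o(1). \tag{6}$$

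**Lemma 4.** *The nonconstant strands of a critical polygon join up into closed geodesics.*

*Proof.* Fix $w\in E$. Cut the geodesics wherever they pass through $w$, and let $D$ be the resulting number of ends at $w$. On each piece put $r=|z-w|$ and $b=\sqrt{1-(r')^2}$. Since $z''\perp z'$,
$$r''=\frac{b^2}{r}+\Big\langle z'',\frac{z-w}{r}\Big\rangle\ge\frac{b^2}{r}-|z''|\,b\ge-\frac{|z''|^2r}{4}.$$
Integrate over all the pieces, whose total length is $F<5\pi$. Each end at $w$ contributes $-1$ to $\int r''$, and the other boundary terms cancel by Lemma 1. Therefore
$$D\le\frac{1+o(1)}4\int r.$$

Lemma 1 also gives $\int z''=0$. By (6),
$$r^2=2-2\langle z,w\rangle+o(1)=2+2\langle z'',w\rangle+o(1),$$
so $\int r^2=(2+o(1))F$. The Cauchy–Schwarz inequality now yields
$$D\le\frac{5\pi\sqrt2}{4}+o(1)<6.$$

By parity, each junction of the polygon has two or four ends. Two or four unit vectors in a plane with zero sum split into opposite pairs. For four vectors, this holds because an unordered pair of unit vectors in a plane is determined by its sum when that sum is nonzero. Joining opposite ends produces closed geodesics. ∎

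The next lemma is the case of Morse's theorem [Mo] that we need.

**Lemma 5.** *A closed geodesic of length $l<5\pi$ covers an ellipse $E\cap w^\perp$, where $w$ is an eigenvector of $A$.*

*Proof.* Consider the eigenvalue problem $-u''=\mu\nu u$ on $\mathbb R/l\mathbb Z$, with $\nu$ as in (6). By the min-max formula, its eigenvalues, listed with multiplicity, are $1+o(1)$ times
$$0,\ (2\pi/l)^2,\ (2\pi/l)^2,\ (4\pi/l)^2,\ (4\pi/l)^2,\ (6\pi/l)^2,\ \dots$$
The first two positive values differ by a factor of $4$, and $6\pi/l>6/5$. So at most two eigenvalues, counted with multiplicity, lie in $[\min a_i,\max a_i]$.

By (6), the coordinate $z_i$ solves this problem with $\mu=a_i$. The three coordinates are therefore linearly dependent: $\langle w,z\rangle\equiv0$ for some $w\ne0$. Eigenfunctions with distinct eigenvalues are independent, so we may take $w$ in one eigenspace of $A$. ∎

Each such ellipse is congruent to some $\gamma_i$ and has length $2\pi+o(1)$. Since $F<5\pi$, **a critical polygon consists of at most two of these ellipses, counted with multiplicity.** In particular, for every $N$, all critical values lie in the finite set
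$$S=\{0\}\cup\{L_1,L_2,L_3\}\cup\{L_i+L_j:i\le j\}.$$
By (2), Proposition 3 and Lemma 2(a), we can fix $N$ so large that
$$c_p(N)=\omega_p\in S\qquad(0\le p\le8). \tag{7}$$

## 6. Proof of Theorem A

**Parts 1 and 2, and the round sphere.** Let $a_1<a_2<a_3$. The only ellipses in Lemma 5 are then $\gamma_1,\gamma_2,\gamma_3$, so $T$ takes finitely many values on critical polygons. The double cover of $\mathcal Z$ is trivial over a union of small disjoint balls about these values. Hence $\lambda=0$ on a neighborhood of all critical polygons. Lemma 2(b) and (7) give
$$0=\omega_0<\omega_1<\dots<\omega_8,$$
and all these numbers lie in $S$.

By (2), $\omega_3<2L_1$. So $\omega_i=L_i$ for $i\le3$, and $\omega_4,\dots,\omega_8$ are five distinct numbers of the form $L_i+L_j$. Letting $a\to(1,1,1)$ gives the widths of the round sphere.

**Part 3.** We first identify $\omega_4$. The six candidates satisfy
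$$2L_1<L_1+L_2<\{\,2L_2,\ L_1+L_3\,\}<L_2+L_3<2L_3,$$
and only the middle two can coincide.

Fix $a_1<a_3$ and let $a_2$ run over $[a_1,a_3]$. Then $L_2$ is constant, while $L_1$ and $L_3$ strictly decrease. The difference $L_1+L_3-2L_2$ is positive at $a_2=a_1$ and negative at $a_2=a_3$, so it has a unique zero $a^*$.

At $a_2=a^*$ there are only five distinct candidates, so all of them are widths. The widths are continuous in $a_2$, and each of the four outer candidates stays distinct from all the others. Therefore, for all $a_2\in(a_1,a_3)$,
$$\omega_4=2L_1,\quad\omega_5=L_1+L_2,\quad\omega_7=L_2+L_3,\quad\omega_8=2L_3. \tag{8}$$

Take any $4$-families $f_j$ in $Y_N$ with $\max F\circ f_j\to\omega_4$. By Lemma 2(a), after passing to a subsequence, there are points $x_j$ such that $f_j(x_j)$ converges to a critical polygon of length $2L_1$. This polygon covers $\gamma_1$ exactly twice.

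To avoid cancellation mod 2, perturb $f_j$ by applying a separate diffeomorphism of $E$ to each of the $N(K-1)$ interior points of the strands. Choose these diffeomorphisms independent of $x$, tending to the identity as $j\to\infty$, and generic, so that no two segments of $f_j(x_j)$ overlap in positive length.

The maps $T\circ f_j$ are then $4$-sweepouts whose maximal masses tend to $\omega_4$. The cycles $T(f_j(x_j))$ converge as varifolds to $\gamma_1$ with multiplicity two.

As in [Ai], index and nullity refer to ambient deformations, which move both copies of $\gamma_1$ together. They are therefore the index and nullity of the Jacobi operator $-d^2/ds^2-\kappa$ on $\gamma_1$, where $\kappa=1+o(1)$ is the Gauss curvature. Its first four eigenvalues are $-1,0,0,3$ up to $o(1)$. So $\gamma_1$ is unstable, and its index plus nullity is at most $3<4$. ∎

## 7. Proof of Theorem B

By (8), it remains to show that $\omega_6=L_1+L_3$. This holds at $a_2=a^*$. By continuity, on each of the intervals $(a_1,a^*)$ and $(a^*,a_3)$, either $\omega_6\equiv L_1+L_3$ or $\omega_6\equiv2L_2$.

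Suppose that $\omega_6\equiv2L_2$ on one of them. Let $a_2$ tend to its endpoint $a_1$ or $a_3$. Using (8), we obtain a non-round ellipsoid of revolution with
$$\omega_4=\omega_6=2L_2\qquad\text{or}\qquad\omega_6=\omega_8=2L_2. \tag{9}$$

On this ellipsoid the meridian ellipses have length $L_2$ and the equator does not. By Section 5, a critical polygon $y$ with $F(y)=2L_2$ consists of two meridian ellipses, possibly equal.

Let $\theta$ denote longitude. Given such a $y$ and a filling $\Omega$ of $T(y)$, choose longitudes $\alpha,\beta$ of the two ellipses so that
$$\Omega=\{\sin(\theta-\alpha)\sin(\theta-\beta)>0\},$$
and put $h(y,\Omega)=e^{i(\alpha+\beta)}$. Adding $\pi$ to $\alpha$ or to $\beta$ replaces $\Omega$ by its complement and changes the sign of $e^{i(\alpha+\beta)}$. So $h$ is well defined and odd under complementation. It is continuous, because a limit of valid choices of $(\alpha,\beta)$ is a valid choice for the limiting pair $(y,\Omega)$.

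The critical polygons with $F=2L_2$ form a compact set. Extend $h$ by Tietze's theorem to a complex function on the double cover of $Y_N$, and take its odd part. Let $W\subset Y_N$ be the open set over which this function is nonzero. It contains all critical polygons with $F=2L_2$.

Over $W$, the odd map $h/|h|$ exhibits the double cover as a pullback of $S^1\to\mathbb{RP}^1$. Hence $\lambda^2=0$ on $W$. Lemma 2(b) with $k=2$, together with (7) for this ellipsoid, contradicts (9). ∎
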